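\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{wide,label=\textnormal{\textbf{(\roman*)}},labelindent=0pt,itemsep=.07in}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

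\begin{document}

\title[An almost sure invariance principle for directed polymers]{An almost sure invariance principle for\\ directed polymers under Dalang's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continuous directed polymer in $\R^d$ whose Gaussian environment is white in time, with a spatial covariance $f$ subject only to Dalang's condition. We prove that if the partition function is almost surely slowly varying, then for almost every environment the rescaled path converges to Brownian motion, together with its exponential moments. This covers the entire weak disorder regime. Weak disorder occurs at some temperature if and only if $\int|\xi|^{-2}\widehat f(\ud\xi)<\infty$. In that case, if $\widehat f$ has a density, weak disorder is also necessary for almost sure diffusivity, except possibly at the $L^2$ threshold. For covariances that decrease radially to zero, the invariance principle holds in probability at some temperature if and only if $d\ge3$ and $|x|^2f(x)\to0$. Some of these polymers are almost surely diffusive in strong disorder. For noises that are not trace class, we also give an explicit set separating the polymer measure from Wiener measure.
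\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large time behavior of the continuous polymers constructed by Chen, Ouyang, Tindel and Xia~\cite{COTX}. These authors proved that at high temperature the endpoint of the polymer obeys a central limit theorem in probability. Our goal is to obtain a limit theorem for the whole path, in almost every environment, and to identify the temperatures and covariances for which it holds. We review earlier work in Section~\ref{S:background}, recall the model in Sections~\ref{S:she}--\ref{S:polymer}, and describe the results in Section~\ref{S:results}.

\subsection{Background}\label{S:background}
The normalized partition function of a directed polymer is a positive martingale. One speaks of \emph{weak disorder} when its limit is positive and of \emph{strong disorder} when the limit is zero. Diffusive behavior is usually associated with the first case.

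\subsubsection{Discrete polymer models}
On $\mathbb Z^d$ with $d\ge3$, diffusivity at high temperature goes back to~\cite{IS,Bo}, and an almost sure invariance principle was obtained in~\cite{AZ}. These works rest on second moment bounds. Comets and Yoshida~\cite{CY} reached the whole weak disorder regime, with convergence in probability; a short proof is given in~\cite{La24}. Junk and Lacoin~\cite{JL} recently proved a local limit theorem, in the $L^p$ sense, up to and including the critical point. Almost sure convergence is expected throughout weak disorder; see the discussion in~\cite{Ju1}.

\subsubsection{Continuous polymer models}
The following results are the closest to ours.
\begin{enumerate}
\item For the model studied here, \cite[Theorem~4.16]{COTX} gives the central limit theorem for the endpoint, in probability. It assumes a strengthened form of Dalang's condition, $\Upsilon(0)<\infty$, and $\beta<\frac12\Upsilon(0)^{-1/2}$, in the notation of~\eqref{E:Dalang}. Mollified white noise at small $\beta$ was treated earlier in~\cite{BM}.

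\item For bounded covariances decaying like $|x|^{-\theta}$ in $d\ge3$, Lacoin~\cite{La11} showed that weak disorder occurs if $\theta>2$ and does not occur if $\theta<2$. Cao, Rang and Wu~\cite{CRW} proved, for bounded covariances, the endpoint central limit theorem in probability under weak disorder. They deduced that strong disorder always holds when $\theta=2$.

\item For Brownian polymers in a Poissonian environment bounded from above, Junk~\cite{Ju2} proved the \emph{almost sure} central limit theorem for the endpoint in the whole weak disorder regime. He used the invariance of the environment under linear shears, a moment bound, and Lebesgue's differentiation theorem. We owe to that paper the idea that shear invariance yields almost sure statements.
\end{enumerate}
We are not aware of an almost sure \emph{functional} limit theorem covering all of weak disorder in any of these models.

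\subsection{The stochastic heat equation}\label{S:she}
Let $\Gamma\ne0$ be a nonnegative and nonnegative definite tempered measure on $\R^d$. We write $f$ for its density when there is one, $\widehat f$ for its Fourier transform, and $\mu\coloneqq(2\pi)^{-d}\widehat f$. Our only standing assumption is Dalang's condition~\cite{Da}:
\begin{equation}\label{E:Dalang}
\Upsilon(1)<\infty,\qquad\text{where}\quad \Upsilon(\gamma)\coloneqq\int_{\R^d}\frac{\mu(\ud\xi)}{\gamma+|\xi|^2},\quad\gamma\ge0.
\end{equation}
With $\widetilde b(x)\coloneqq b(-x)$, set
\begin{equation}\label{E:Parseval}
\langle a,b\rangle_\Gamma\coloneqq\int (a*\widetilde b)\,\ud\Gamma=\int\widehat a\,\overline{\widehat b}\,\ud\mu .
\end{equation}
The environment is the centered Gaussian noise $W$ with covariance
\[
\E[W(\varphi)W(\psi)]=\int_0^\infty\langle\varphi(s,\cdot),\psi(s,\cdot)\rangle_\Gamma\,\ud s .
\]
We denote by $\mathcal H$ the associated Hilbert space. Martingales refer to the augmented filtration of $W$. For the heat kernel $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ we have
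\begin{equation}\label{E:k}
0\le (p_t*\Gamma)(x)\le (p_t*\Gamma)(0)=\int e^{-t|\xi|^2/2}\mu(\ud\xi)\eqqcolon k(t).
\end{equation}

For $\beta>0$, let $\cz$ be the solution of
\begin{equation}\label{E:mild}
\cz(s,y;t,x)=p_{t-s}(x-y)+\beta\int_s^t\!\!\int_{\R^d}p_{t-r}(x-z)\,\cz(s,y;r,z)\,W(\ud r,\ud z).
\end{equation}
We use the following known facts, which hold under~\eqref{E:Dalang}; see~\cite{BC} and~\cite[Section~2.2]{COTX}. The solution is the $L^2(\PP)$ sum of the chaos series obtained by iterating~\eqref{E:mild}. It depends only on the noise in $(s,t]$ and has mean $p_{t-s}(x-y)$. Its $L^2(\PP)$ norm is at most $Cp_{t-s}(x-y)$, with $C$ uniform on bounded time intervals.

\subsection{The polymer measure}\label{S:polymer}
Let $\mathcal C$ be the space of continuous paths $X\colon[0,\infty)\to\R^d$ with $X_0=0$, and let $\bP_0$ be Wiener measure.

\begin{definition}[\cite{AKQ,COTX}]\label{D:polymer}
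The partition function is $Z_T\coloneqq\int\cz(0,0;T,x)\,\ud x$. The quenched polymer measure $\bP_T$, with expectation $\bE_T$, is given by
\begin{equation}\label{E:fdd}
Z_T\,\bP_T(X_{s_1}\in\ud x_1,\dots,X_{s_n}\in\ud x_n)=\prod_{i=1}^n\cz(s_{i-1},x_{i-1};s_i,x_i)\,\ud x_i
\end{equation}
for $0=s_0<\dots<s_n=T$ and $x_0=0$. After time $T$ the path continues as a free Brownian motion, so that $\bP_T$ is a measure on $\mathcal C$.
\end{definition}

We always use the version of $\bP_T$ that is continuous in $T$; see Proposition~\ref{P:M}.

\begin{definition}\label{D:IP}
Set $X^T_s\coloneqq X_{sT}/\sqrt T$. Consider the convergence
\begin{equation}\label{E:IP}
\bE_T\big[F(X^T)\big]\longrightarrow\bE_0[F(X)]\qquad(T\to\infty)
\end{equation}
for continuous $F\colon C([0,1];\R^d)\to\R$ such that $|F(x)|\le Ce^{C\|x\|_\infty}$ for some $C$. The invariance principle holds \emph{almost surely} if, with probability one, \eqref{E:IP} holds for all such $F$. It holds \emph{in probability} if~\eqref{E:IP} holds in $\PP$-probability for each such $F$.
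\end{definition}

Our criteria involve the oscillation
\begin{equation}\label{E:omega}
\omega(T)\coloneqq\sup_{T\le t\le2T}\big|\log(Z_t/Z_T)\big|.
\end{equation}
The condition $\omega(T)\to0$ says that $Z$ is slowly varying at infinity. It holds almost surely in weak disorder, that is, when $Z_\infty\coloneqq\lim_{t\to\infty}Z_t>0$ almost surely.

\subsection{Main results and strategy}\label{S:results}
Our results can be summarized as follows.
\begin{enumerate}
\item Theorem~\ref{T:main} is the main result. \emph{If $Z$ is almost surely slowly varying, and in particular whenever weak disorder holds, then the invariance principle holds almost surely.} No further assumption on $\beta$ or $\Gamma$ is made.

\item Theorem~\ref{T:weak} shows that weak disorder occurs for some $\beta>0$ if and only if $\Upsilon(0)<\infty$. If $\Upsilon(0)<\infty$ and $\widehat f$ has a density, then the almost sure invariance principle is \emph{equivalent} to weak disorder for every $\beta$ other than the $L^2$ threshold $\beta_2$.

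\item Theorem~\ref{T:cov} goes beyond the class $\Upsilon(0)<\infty$. If $f$ decreases radially to zero, then the invariance principle holds in probability for some $\beta>0$ if and only if $d\ge3$ and $|x|^2f(x)\to0$. In Example~\ref{Ex:log}, strong disorder holds for every $\beta>0$, and yet the invariance principle holds almost surely for small $\beta$.

\item When $\widehat f(\R^d)=\infty$, the polymer measure is singular with respect to $\bP_0$ by~\cite[Theorem~3.8]{COTX}. The introduction of that paper asks for an explicit separating set. Theorem~\ref{T:sing} provides one.
\end{enumerate}
Two questions remain open. We do not decide the equivalence in~(ii) at $\beta=\beta_2$, and we do not prove that slow variation is necessary outside the setting of~(ii).

The proof of~(i) uses no moment of $Z_t$ beyond the first. If the reference Brownian motion receives a deterministic drift that starts at time $2^j$, the new partition function has the same law as $Z$ and agrees with $Z$ up to time $2^j$. We stop each such copy at its first large oscillation. The errors caused by stopping are controlled by the probabilities that one stopping time falls into the various dyadic intervals. These probabilities are summable in $j$, however slowly $\omega$ tends to zero. This controls arbitrary mixtures of drifts, and such mixtures dominate the exponential of the H\"older norm of the path.

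\subsection{Outline of the paper}
Section~\ref{S:prelim} contains the construction of the measures, two symmetries, and an It\^o formula. The separating set is given in Section~\ref{S:sing}. We prove the invariance principle in Section~\ref{S:diff} and study its range of validity in Section~\ref{S:range}.

\section{Preliminary results}\label{S:prelim}

Almost sure statements require the measures $\bP_T$ to be defined for all $T$ at once. We first provide such a version, under~\eqref{E:Dalang} alone, and then collect the properties used later.

\subsection{The polymer as a measure-valued martingale}
For $\ep>0$, the noise $W^\ep(\varphi)\coloneqq W(p_\ep*\varphi)$ has the smooth bounded covariance $f_\ep\coloneqq p_{2\ep}*\Gamma$. Set
\[
M^\ep_t(\ud X)\coloneqq\exp\Big(\beta\int_0^t\!\!\int_{\R^d}p_\ep(X_s-y)\,W(\ud s,\ud y)-\frac{\beta^2}2k(2\ep)\,t\Big)\,\bP_0(\ud X).
\]
For $G\in L^1(\bP_0)$, the process $M_t^\ep(G)\coloneqq\int G\,\ud M^\ep_t$ is a continuous martingale. By the Feynman--Kac formula \cite[Propositions~4.5 and~4.9]{COTX}, the marginals of $M_T^\ep$ are given by the right-hand side of~\eqref{E:fdd}, with $\cz$ replaced by the solution $\cz^\ep$ driven by $W^\ep$.

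\begin{proposition}\label{P:M}
There is an adapted, weakly continuous process $(M_t)_{t\ge0}$ of finite measures on $\mathcal C$ with the following properties.
\begin{enumerate}
\item The marginals of $M_T$ are those of $Z_T\bP_T$ in Definition~\ref{D:polymer}.
\item For every Borel $G\ge0$ with $\bE_0[G]<\infty$, the process $M_t(G)$ is a continuous martingale with mean $\bE_0[G]$. Moreover $M^\ep_t(G)\to M_t(G)$ in $L^1(\PP)$, and locally uniformly in $t$ in probability.
\item Along some sequence $\ep\downarrow0$, almost surely, $M_t^\ep\to M_t$ weakly for all $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1: A fixed functional.}
Mollification multiplies the Fourier transform of the $n$th chaos kernel by $\prod_{i\le n}e^{-\ep|\xi_i|^2/2}$. Hence $\cz^\ep(s,y;t,x)\to\cz(s,y;t,x)$ in $L^2(\PP)$. By independence, the products in~\eqref{E:fdd} converge in $L^1(\PP)$. They are nonnegative and their mean is a Brownian transition density. By dominated convergence, $M_t^\ep(G)$ therefore converges in $L^1(\PP)$ for every bounded cylindrical $G$, and the limit is the one prescribed by Definition~\ref{D:polymer}.

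Since $\E|M_t^\ep(G)|\le\bE_0|G|$, the convergence extends to all $G\in L^1(\bP_0)$. By Doob's inequality it is locally uniform in probability. The limit $Y_t(G)$ is a continuous martingale, linear in $G$, and
\begin{equation}\label{E:Doob}
\PP\Big(\sup_{t\ge0}|Y_t(G)|>a\Big)\le a^{-1}\,\bE_0|G|.
\end{equation}

\step{Step 2: The measures.}
Since $\bP_0$ is tight, there is a $\bP_0$-integrable function $\Psi\colon\mathcal C\to[1,\infty]$ with compact sublevel sets. Let $(G_i)$ be a countable family of bounded continuous functions that separates finite measures. Along a sequence $\ep\downarrow0$, almost surely, $M^\ep(G)\to Y(G)$ locally uniformly for $G=\Psi$ and for all $G=G_i$. By Prokhorov's theorem, $M^\ep_t$ then converges weakly for every $t$. The limit satisfies $M_t(G_i)=Y_t(G_i)$ and $M_t(\Psi)\le Y_t(\Psi)$, so it is weakly continuous.

For bounded continuous $G$, the continuous processes $M(G)$ and $Y(G)$ are indistinguishable. By~\eqref{E:Doob}, this property passes to bounded monotone limits, and to increasing limits in $L^1(\bP_0)$. The monotone class theorem gives~(ii).
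\end{proof}

\subsection{Two symmetries}
Let $\mathbb H$ be the set of continuous, piecewise affine, eventually constant maps $h\colon[0,\infty)\to\R^d$ with $h(0)=0$. For $h\in\mathbb H$, define the continuous functional
\[
\cd_h(X)\coloneqq\exp\Big(\int_0^\infty\dot h_s\cdot\ud X_s-\frac12\int_0^\infty|\dot h_s|^2\,\ud s\Big),\qquad\text{and set}\quad Z^h_t\coloneqq M_t(\cd_h).
\]

\begin{lemma}\label{L:shear}
For $h\in\mathbb H$, the martingale $Z^h$ has the same law as $Z$. If $h$ vanishes on $[0,s]$, then $Z^h_t=Z_t$ for all $t\le s$.
\end{lemma}

\begin{proof}
Let $W^h(\varphi)$ be the integral against $W$ of $(s,y)\mapsto\varphi(s,y-h(s))$. The form~\eqref{E:Parseval} is translation invariant, so $W^h$ has the law of $W$. By the Cameron--Martin theorem for $X$, the process $M^\ep(\cd_h)$ is the total mass of $M^\ep$ computed from $W^h$. Both claims follow for $\ep>0$, and they pass to the limit by Proposition~\ref{P:M}(ii).
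\end{proof}

Call $\varphi\in\mathcal H$ \emph{admissible} if $\int_0^\infty\!\int|\widehat\varphi(s,\xi)|\,\mu(\ud\xi)\,\ud s<\infty$. Admissible elements form a dense subspace of $\mathcal H$. We denote by $W+\varphi$ the noise $\psi\mapsto W(\psi)+\langle\varphi,\psi\rangle_{\mathcal H}$. Its law has density $\exp(W(\varphi)-\frac12\|\varphi\|_{\mathcal H}^2)$ with respect to the law of $W$.

\begin{lemma}\label{L:shift}
For admissible $\varphi$, replacing $W$ by $W+\varphi$ turns $M_t$ into $e^{\beta\Lambda_t}M_t$, where
\[
\Lambda_t(X)\coloneqq\int_0^t\!\!\int_{\R^d}e^{i\xi\cdot X_s}\,\widehat\varphi(s,\xi)\,\mu(\ud\xi)\,\ud s .
\]
Moreover, almost surely $Z_t>0$ for all $t$, and $\PP(Z_\infty>0)\in\{0,1\}$.
\end{lemma}

\begin{proof}
For $M_t^\ep$ the first claim holds with an extra factor $e^{-\ep|\xi|^2/2}$ inside $\Lambda_t$. The resulting functional converges to $\Lambda_t$ uniformly in $X$, so the claim holds for $M_t$.

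Let $A\coloneqq\{Z_t=0\}$ with $t\le\infty$. Since $\Lambda$ is bounded, $A$ is invariant under admissible translations. Thus $\1_A-\PP(A)$ is orthogonal to $e^{W(\varphi)}$ for a dense set of $\varphi$, which forces $\PP(A)\in\{0,1\}$. For $t<\infty$ we have $\E[Z_t]=1$, so $\PP(A)=0$. Finally, a nonnegative martingale stays at zero once it gets there.
\end{proof}

From now on $\bP_t\coloneqq M_t/Z_t$.

\subsection{An It\^o formula for two replicas}
Let $\rho_t\coloneqq\cz(0,0;t,\cdot)/Z_t$ be the endpoint density. Then $\chi_t\coloneqq\rho_t*\widetilde\rho_t$ is the density of the difference of two independent endpoints. For almost every $t$ we have $\rho_t\in L^2(\R^d)$, so that $\chi_t$ is bounded and continuous. The overlap is
\begin{equation}\label{E:I}
I_t\coloneqq\int\chi_t\,\ud\Gamma=\int|\widehat\rho_t|^2\,\ud\mu .
\end{equation}
Integrating~\eqref{E:mild} in $x$ gives $\ud Z_t=\beta Z_t\int\rho_t(x)W(\ud t,\ud x)$. Hence
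\begin{equation}\label{E:logZ}
\log Z_t=L_t-\tfrac12\langle L\rangle_t,\qquad \langle L\rangle_t=\beta^2\int_0^tI_s\,\ud s,
\end{equation}
for a continuous local martingale $L$. In particular,
\begin{equation}\label{E:WD}
\text{weak disorder holds}\iff\int_0^\infty I_s\,\ud s<\infty\quad\text{almost surely.}
\end{equation}
The next formula is the two-replica case of the hierarchy studied in~\cite{GH}; see also~\cite{CH}.

\begin{lemma}\label{L:Ito}
Let $\phi$ be even, smooth, and bounded together with its derivatives. Then $\Phi_t\coloneqq\int\chi_t\phi\,\ud x$ satisfies $\Phi_0=\phi(0)$ and
\begin{equation}\label{E:Ito}
\ud\Phi_t=\Big(\int\chi_t\,\Delta\phi\,\ud x+\beta^2\!\int\chi_t\,\phi\,\ud\Gamma+3\beta^2\Phi_tI_t-4\beta^2\big\langle(\phi*\rho_t)\rho_t,\rho_t\big\rangle_\Gamma\Big)\ud t+\ud N_t,
\end{equation}
where $\ud N_t=2\beta\int\big(\phi*\rho_t(x)-\Phi_t\big)\rho_t(x)\,W(\ud t,\ud x)$.
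\end{lemma}

\begin{proof}
Write $u_t\coloneqq Z_t\rho_t$ and $U_t\coloneqq Z_t^2\Phi_t$. By~\eqref{E:mild},
\[
\ud\widehat u_t(\xi)=-\tfrac12|\xi|^2\,\widehat u_t(\xi)\,\ud t+\beta\int e^{-i\xi\cdot x}u_t(x)\,W(\ud t,\ud x).
\]
The product rule for $|\widehat u_t(\xi)|^2$ shows that, for $\phi(x)=\cos(\xi\cdot x)$,
\[
\ud U_t=Z_t^2\Big(\int\chi_t\Delta\phi\,\ud x+\beta^2\!\int\chi_t\phi\,\ud\Gamma\Big)\ud t+2\beta\int(\phi*u_t)(x)\,u_t(x)\,W(\ud t,\ud x).
\]
This identity extends to even Schwartz functions by the stochastic Fubini theorem. It then extends to general $\phi$ by a cutoff and dominated convergence, since $\Gamma\ge0$. It\^o's formula for $U_tZ_t^{-2}$ now gives~\eqref{E:Ito}.
\end{proof}

\section{Singularity of the polymer measure}\label{S:sing}

In this section we assume $\widehat f(\R^d)=\infty$, so that $k(0+)=\infty$. The polymer is then carried by paths along which the noise is abnormally large. This is the thick point principle of Gaussian multiplicative chaos~\cite{Ka}. Multiplicative chaos has been applied to the $1+1$ white noise polymer in~\cite{QRV,GGH}.

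Choose $\ep_n\downarrow0$ with $k(\ep_n)\ge n^2$, and let $N_n\coloneqq\lceil\ep_n^{-2}\rceil$. Define
\[
H_n(X)\coloneqq\sum_{i=0}^{N_n-1}W_{n,i}(X_{i/N_n}),\qquad W_{n,i}(x)\coloneqq\int_{i/N_n}^{(i+1)/N_n}\!\!\int_{\R^d}p_{\ep_n}(x-y)\,W(\ud s,\ud y).
\]
The fields $W_{n,i}$ have smooth covariances, and we take their continuous versions. Then $H_n$ is a continuous function of $X|_{[0,1]}$.

\begin{theorem}\label{T:sing}
For $\beta\ge0$, let $A^W_\beta\coloneqq\{X: H_n(X)/k(\ep_n)\to\beta\}$. Almost surely, the polymer measure $\bP_1$ with parameter $\beta$ gives full mass to $A_\beta^W$. In particular $\bP_0(A^W_\beta)=0$ for $\beta>0$, and the polymer measures at two different temperatures are almost surely mutually singular.
\end{theorem}

\begin{proof}
Write $\underline s\coloneqq\lfloor sN_n\rfloor/N_n$. Under $\PP(\ud W)M_1^\ep(\ud X)$, the path $X$ is Brownian. Given $X$, the Cameron--Martin theorem shows that $H_n(X)$ is Gaussian with variance $k(2\ep_n)$ and mean $\beta\int_0^1(p_{\ep_n+\ep}*\Gamma)(X_s-X_{\underline s})\,\ud s$. Let $\ep\downarrow0$, using Proposition~\ref{P:M}(iii) and the $L^1$ convergence of the total masses. We find that under $\mathbb Q\coloneqq\PP(\ud W)M_1(\ud X)$ the path is Brownian and
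\[
H_n(X)=\beta m_n(X)+\zeta_n,\qquad m_n(X)\coloneqq\int_0^1(p_{\ep_n}*\Gamma)(X_s-X_{\underline s})\,\ud s,
\]
where $\zeta_n$ is a centered Gaussian variable with variance $k(2\ep_n)\le k(\ep_n)$. The variance of $\zeta_n/k(\ep_n)$ is at most $n^{-2}$, so this ratio tends to zero $\mathbb Q$-almost surely.

Since $\Gamma$ is symmetric,
\[
k(\ep)\ge(p_\ep*\Gamma)(y)=e^{-|y|^2/2\ep}\int p_\ep(x)\cosh(x\cdot y/\ep)\,\Gamma(\ud x)\ge e^{-|y|^2/2\ep}\,k(\ep).
\]
Brownian paths are $\frac13$-H\"older, so $\sup_{s\le1}|X_s-X_{\underline s}|=O(\ep_n^{2/3})$. Therefore $m_n(X)/k(\ep_n)\to1$. This proves that $X\in A^W_\beta$ holds $\mathbb Q$-almost surely, which is the first claim. The other claims follow because the sets $A^W_\beta$ are disjoint.
\end{proof}

\begin{remark}
A separating set has to depend on $W$. Indeed, if $A$ is deterministic and $\bP_0(A)=0$, then $\E[M_1(A)]=0$.
\end{remark}

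\section{Diffusive behavior}\label{S:diff}

This section is devoted to the proof of our main result.

\begin{theorem}\label{T:main}
Assume Dalang's condition~\eqref{E:Dalang}, let $\beta>0$, and let $\omega$ be given by~\eqref{E:omega}.
\begin{enumerate}
\item If $\omega(T)\to0$ almost surely, then the invariance principle holds almost surely. In particular, it holds almost surely whenever weak disorder holds.
\item If $\E[\omega(T)]\to0$, then the invariance principle holds in probability.
\end{enumerate}
\end{theorem}

Throughout the section $t_j\coloneqq2^j$. A \emph{mixture starting at time $s$} is a functional $G=\sum_i\pi_i\cd_{h_i}$, where $(\pi_i)$ is a countable probability vector and every $h_i\in\mathbb H$ vanishes on $[0,s]$. By Lemma~\ref{L:shear}, such a functional satisfies
\begin{equation}\label{E:mix-mean}
\E\big[M_t(G)/Z_s\big]=1\qquad\text{for }t\ge s.
\end{equation}

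\subsection{Mixtures of drifts}
The following lemma is the central step.

\begin{lemma}\label{L:key}
Suppose that $\omega(T)\to0$ almost surely. For each $j\ge0$, let $G_j$ be a deterministic mixture starting at time $t_j$. Then, almost surely,
\[
\Delta_j\coloneqq\sup_{t\ge t_j}\ \frac{t_j}{t}\,\big|\bE_t[G_j]-1\big|\longrightarrow0\qquad(j\to\infty).
\]
\end{lemma}

\begin{proof}
Fix $n\ge0$ and $\delta\in(0,\frac1{10})$.

\step{Step 1: Stopping.}
For $h\in\mathbb H$, define the stopping time
\[
\sigma^h\coloneqq\inf\big\{t:\ t\in[t_i,t_{i+1}]\text{ and }|\log(Z^h_t/Z^h_{t_i})|\ge\delta\text{ for some }i\ge n\big\},
\]
and let $\sigma\coloneqq\sigma^0$. Let $j\ge n$ and suppose that $h$ vanishes on $[0,t_j]$. By Lemma~\ref{L:shear}, $\sigma^h$ has the law of $\sigma$, and moreover $Z^h_{t_j}=Z_{t_j}$ and $\{\sigma^h>t_j\}=\{\sigma>t_j\}$. On this last event, for every $m\ge1$,
\begin{equation}\label{E:stopped}
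e^{-\delta m}\le Z^h_{t\wedge\sigma^h}/Z_{t_j}\le e^{\delta m}\qquad\text{for }t_j\le t\le t_{j+m}.
\end{equation}
The remainder
\[
Y^h_t\coloneqq\1_{\{\sigma>t_j\}}\,\frac{Z^h_t-Z^h_{t\wedge\sigma^h}}{Z_{t_j}},\qquad t\ge t_j,
\]
is a continuous martingale. Optional stopping and~\eqref{E:stopped} give
\begin{equation}\label{E:remainder}
\E\big|Y^h_{t_{j+m}}\big|\le2\,\E\Big[\1_{\{t_j<\sigma^h\le t_{j+m}\}}\frac{Z^h_{\sigma^h}}{Z_{t_j}}\Big]\le2e^{\delta m}\,\PP(t_j<\sigma\le t_{j+m}).
\end{equation}

\step{Step 2: Summation over the scales.}
Write $G_j=\sum_i\pi_{j,i}\cd_{h_{j,i}}$. For $j\ge n$ and $m\ge1$, set
\[
B_{j,m}\coloneqq\Big\{\sup_{t_j\le t\le t_{j+m}}\sum_i\pi_{j,i}\big|Y_t^{h_{j,i}}\big|>\delta\,(3/2)^m\Big\}.
\]
The partial sums of this series are nonnegative submartingales. By Doob's inequality, monotone convergence and~\eqref{E:remainder},
\[
\PP(B_{j,m})\le\frac2\delta\Big(\frac{2e^\delta}3\Big)^m\,\PP(t_j<\sigma\le t_{j+m}).
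\]
A given time belongs to at most $m$ of the intervals $(t_j,t_{j+m}]$. Consequently,
\begin{equation}\label{E:bad}
\sum_{j\ge n}\sum_{m\ge1}\PP(B_{j,m})\le\frac2\delta\sum_{m\ge1}m\Big(\frac{2e^\delta}3\Big)^m\,\PP(\sigma<\infty)\le\frac C\delta\,\PP(\sigma<\infty),
\end{equation}
where $C$ denotes a numerical constant.

\step{Step 3: Conclusion.}
Suppose that $\sigma=\infty$ and that no $B_{j,m}$ occurs. Let $j\ge n$ and $t\in[t_{j+m-1},t_{j+m}]$. Using~\eqref{E:stopped} for $h=h_{j,i}$ and for $h=0$, we get
\[
\Big|\frac{M_t(G_j)}{Z_{t_j}}-\frac{Z_t}{Z_{t_j}}\Big|\le2(e^{\delta m}-1)+\delta(3/2)^m,\qquad\frac{Z_{t_j}}{Z_t}\le e^{\delta m}.
\]
Multiplying these bounds yields $|\bE_t[G_j]-1|\le C\delta2^m\le2C\delta\,t/t_j$. Together with~\eqref{E:bad}, this shows that
\[
\PP\Big(\sup_{j\ge n}\Delta_j>2C\delta\Big)\le\Big(1+\frac C\delta\Big)\,\PP\Big(\sup_{i\ge n}\omega(t_i)\ge\delta\Big).
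\]
The right-hand side tends to zero as $n\to\infty$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

For an interval $J$, let $[x]_J\coloneqq\sup_{r\ne s\in J}|x_s-x_r|/|s-r|^{1/4}$.

\begin{lemma}\label{L:dom}
For every $c>0$ there are a constant $C_c$ and a mixture $G$ starting at time $1$ such that $\exp(c[X]_{[1,2]})\le C_c\,G(X)$ for all $X\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $J=[r,s]\subset[1,2]$ be a dyadic interval of length $2^{-n}$, and let $v$ be one of the $2d$ signed coordinate vectors. Set $\zeta_{J,v}\coloneqq2^{n/2}\,v\cdot(X_s-X_r)$. Dyadic chaining gives
\[
c[X]_{[1,2]}\le\sup_{n\ge0}\ \max_{J,v}\ a_n\zeta_{J,v},\qquad a_n\coloneqq C2^{-n/4},
\]
with $C$ depending only on $c$ and $d$. By distinguishing the cases $\zeta\le n$ and $\zeta>n$, we see that $e^{a_n\zeta}\le e^{na_n}+e^{-n}e^{(a_n+1)\zeta}$. Therefore
\[
\exp(c[X]_{[1,2]})\le\sup_ne^{na_n}+\sum_{n\ge0}e^{-n}\sum_{J,v}e^{(a_n+1)\zeta_{J,v}}.
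\]
The first term is a finite multiple of $\cd_0=1$. Each exponential in the inner sum equals $e^{(a_n+1)^2/2}\cd_h$ with $\dot h=(a_n+1)2^{n/2}v\1_J$. The inner sum has $2d\,2^n$ terms, so the coefficients are summable. Normalizing them gives $G$.
\end{proof}

\subsection{Proof of the invariance principle}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $T\ge1$, let $\ell=\ell(T)$ be the integer with $t_\ell\le T<t_{\ell+1}$. Let $\nu_T$ be the law of $(X^{t_\ell}_s)_{s\le2}$ under $\bP_T$. For $c\in\mathbb N$, set
\[
Q_c(T)\coloneqq\int\exp\big(c[x]_{[0,2]}\big)\,\nu_T(\ud x).
\]

\step{Step 1: Exponential moments.}
We claim that $\sup_{T\ge1}Q_c(T)<\infty$ almost surely in case~(i), and that the family $(Q_c(T))_{T\ge1}$ is tight in case~(ii). By Fernique's theorem and Proposition~\ref{P:M}(ii), $Q_c$ is almost surely locally bounded, so only large $T$ matter.

Let $S_j\coloneqq[X^{t_j}]_{[1,2]}$. For $n\le\ell$, subadditivity and scaling give
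\[
[X^{t_\ell}]_{[0,2]}\le2^{-\ell/4}[X]_{[0,t_n]}+\sum_{j=n}^\ell2^{-(\ell-j)/4}S_j .
\]
The coefficients add up to less than $8$. With $V_n\coloneqq\exp(8c[X]_{[0,t_n]})$, H\"older's inequality yields
\begin{equation}\label{E:Holder}
8\log Q_c(T)\le2^{-\ell/4}\log\bE_T[V_n]+\sum_{j=n}^\ell2^{-(\ell-j)/4}\log\bE_T\big[e^{8cS_j}\big].
\end{equation}
All logarithms here are nonnegative. Since $V_n\in L^1(\bP_0)$, the martingale $M_t(V_n)$ is almost surely bounded, and
\begin{equation}\label{E:initial}
\log\bE_T[V_n]\le\log\Big(\sup_tM_t(V_n)/Z_{t_n}\Big)+\sum_{i=n}^\ell\omega(t_i).
\end{equation}
By Lemma~\ref{L:dom} and scaling, $e^{8cS_j}\le C_{8c}G_j$ for a mixture $G_j$ starting at time $t_j$.

In case~(i), Lemma~\ref{L:key} provides a random $n$ such that $\Delta_j\le1$ and $\omega(t_j)\le1$ for all $j\ge n$. Then $\bE_T[G_j]\le1+2^{\ell-j+1}$, so the sum in~\eqref{E:Holder} is bounded. The first term tends to zero by~\eqref{E:initial}.

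In case~(ii), choose a deterministic $n$ with $\E[\omega(t_j)]\le1$ for $j\ge n$. Since $\log a\le a$,
\[
\log\bE_T\big[e^{8cS_j}\big]\le\log C_{8c}+\frac{M_T(G_j)}{Z_{t_j}}+\sum_{i=j}^\ell\omega(t_i).
\]
By~\eqref{E:mix-mean}, the mean of the right-hand side is at most $\log C_{8c}+\ell-j+2$. Thus the sum in~\eqref{E:Holder} has bounded mean, and the first term is tight by~\eqref{E:initial}. The claim is proved.

\step{Step 2: Laplace transforms.}
Let $\mathbb H_0$ be the countable set of those $h\in\mathbb H$ that have dyadic breakpoints and rational slopes, vanish near $0$, and are constant after time $2$. We claim that
\begin{equation}\label{E:Laplace}
\nu_T(\cd_h)\longrightarrow1\qquad\text{for every }h\in\mathbb H_0,
\end{equation}
almost surely in case~(i) and in probability in case~(ii).

Suppose that $h$ vanishes on $[0,2^{-m}]$, and set $h_\ell(s)\coloneqq\sqrt{t_\ell}\,h(s/t_\ell)$. Then $h_\ell$ vanishes on $[0,t_{\ell-m}]$, and $\nu_T(\cd_h)=\bE_T[\cd_{h_\ell}]=Z_T^{h_\ell}/Z_T$. In case~(i), we apply Lemma~\ref{L:key} with $G_j=\cd_{h_{j+m}}$. In case~(ii), Lemma~\ref{L:shear} gives
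\[
\E\big|\log\nu_T(\cd_h)\big|\le2\,\E\big|\log(Z_T/Z_{t_{\ell-m}})\big|\le2\sum_{i=\ell-m}^\ell\E[\omega(t_i)]\longrightarrow0.
\]

\step{Step 3: Conclusion.}
Given finite constants $(b_c)_{c\in\mathbb N}$, let $\mathcal K$ be the set of probability measures $\nu$ on $\{x\in C([0,2];\R^d):x_0=0\}$ with $\nu(e^{c[x]_{[0,2]}})\le b_c$ for all $c$. This set is weakly compact. Let $F$ be as in Definition~\ref{D:IP}. For $r\in[1,2]$, set $F_r(x)\coloneqq F\big((x_{rs}/\sqrt r)_{s\le1}\big)$. By uniform integrability, the maps $\nu\mapsto\nu(\cd_h)$ and $(\nu,r)\mapsto\nu(F_r)$ are continuous on $\mathcal K$ and $\mathcal K\times[1,2]$ respectively.

Suppose that $\nu\in\mathcal K$ and $\nu(\cd_h)=1$ for all $h\in\mathbb H_0$. Then the increments between positive dyadic times have the joint Laplace transform of Brownian increments. Paths are continuous and start at $0$, so $\nu$ is Wiener measure, and $\nu(F_r)=\bE_0[F]$ for every $r$. By compactness, for each $\eta>0$ there are $\eta'>0$ and a finite set $\mathbb H_1\subset\mathbb H_0$ such that
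\begin{equation}\label{E:compact}
\nu\in\mathcal K,\quad\max_{h\in\mathbb H_1}|\nu(\cd_h)-1|\le\eta'\quad\Longrightarrow\quad\sup_{1\le r\le2}\big|\nu(F_r)-\bE_0[F]\big|\le\eta .
\end{equation}

Now $\bE_T[F(X^T)]=\nu_T(F_{T/t_\ell})$. In case~(i), we fix an environment in the full-probability event given by Steps~1 and~2, which does not depend on $F$. We then apply~\eqref{E:compact} with $b_c=\sup_TQ_c(T)$. In case~(ii), we choose $b_c$ with $\sup_T\PP(Q_c(T)>b_c)\le\eta2^{-c}$, so that $\PP(\nu_T\notin\mathcal K)\le\eta$ for all $T\ge1$. In both cases, \eqref{E:Laplace} and~\eqref{E:compact} give~\eqref{E:IP}.
\end{proof}

\section{The range of diffusive behavior}\label{S:range}

We now examine when the hypotheses of Theorem~\ref{T:main} hold, and how far they are necessary.

\subsection{Weak disorder}
Define the $L^2$ threshold $\beta_2\coloneqq\sup\{\beta\ge0:\sup_t\E[Z_t^2]<\infty\}$. When $\Upsilon(0)<\infty$, set
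\[
g(x)\coloneqq\int_0^\infty(p_{2s}*\Gamma)(x)\,\ud s=\int_{\R^d}e^{i\xi\cdot x}\,\frac{\mu(\ud\xi)}{|\xi|^2}.
\]
If $\widehat f$ has a density, then $g$ vanishes at infinity by the Riemann--Lebesgue lemma.

\begin{theorem}\label{T:weak}
Assume Dalang's condition~\eqref{E:Dalang}.
\begin{enumerate}
\item Weak disorder holds for some $\beta>0$ if and only if $\Upsilon(0)<\infty$. In that case it holds for all $\beta<\beta_2$, and $\beta_2\ge\Upsilon(0)^{-1/2}$.
\item Suppose that $\Upsilon(0)<\infty$ and that $g$ vanishes at infinity. For every $\beta\ne\beta_2$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item weak disorder holds;
\item $\omega(T)\to0$ almost surely;
\item the invariance principle holds almost surely;
\item almost surely, the law of $X_T/\sqrt T$ under $\bP_T$ converges to the standard Gaussian law.
\end{enumerate}
\end{enumerate}
\end{theorem}

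The sufficiency in~(i) is the classical second moment argument. The necessity follows the scheme used in~\cite{CRW} for power-law covariances. The implication (d)$\Rightarrow$(a) adapts the localization argument of Carmona and Hu~\cite{CH}.

\begin{proof}
\step{Step 1: Sufficiency in \textnormal{(i)}.}
Assume $\Upsilon(0)<\infty$. For bounded continuous $\psi$, define
\[
K\psi\coloneqq\int_0^\infty p_{2s}*(\psi\Gamma)\,\ud s .
\]
This is a positive operator with $K1=g\le\Upsilon(0)$. The $n$th chaos of $Z_t$ has variance
\[
\beta^{2n}\int_{0<s_1<\dots<s_n<t}\int_{\R^{nd}}\prod_{i=1}^np_{2(s_i-s_{i-1})}(z_i-z_{i-1})\,\Gamma(\ud z_i)\,\ud s_i,
\]
with $(s_0,z_0)=(0,0)$. Hence
\begin{equation}\label{E:second}
\sup_t\E[Z_t^2]=\sum_{n\ge0}\beta^{2n}(K^n1)(0),
\end{equation}
which gives $\beta_2\ge\Upsilon(0)^{-1/2}$. For $\beta<\beta_2$ we have $\E[Z_\infty]=1$, and weak disorder follows from Lemma~\ref{L:shift}.

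\step{Step 2: Necessity in \textnormal{(i)}.}
In weak disorder, Theorem~\ref{T:main} shows that almost surely $\widehat\rho_s(\xi/\sqrt s)\to e^{-|\xi|^2/2}$, uniformly for $|\xi|\le1$. By~\eqref{E:I}, we get $I_s\ge\frac14\mu(|\xi|\le s^{-1/2})$ for large $s$. Then~\eqref{E:WD} implies
\[
\int_{|\xi|\le1}\big(|\xi|^{-2}-1\big)\,\mu(\ud\xi)=\int_1^\infty\mu\big(|\xi|\le s^{-1/2}\big)\,\ud s<\infty .
\]
Together with~\eqref{E:Dalang}, this gives $\Upsilon(0)<\infty$.

\smallskip
In~(ii), the implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are clear from Theorem~\ref{T:main}, and~(a) holds for $\beta<\beta_2$. It remains to prove (d)$\Rightarrow$(a) for $\beta>\beta_2$.

\step{Step 3: A test function.}
We first check that $K$ is compact on $C_b(\R^d)$. Let $K_a$ be the operator obtained by restricting the time integral to $[a,1/a]$. By~\eqref{E:k} and $\int_0^\infty k(2s)\,\ud s=\Upsilon(0)$, we have $\|K-K_a\|\to0$ as $a\downarrow0$. The functions $K_a\psi$ with $\|\psi\|_\infty\le1$ are dominated by $g$. They are uniformly Lipschitz because $|\nabla p_{2s}|\le Cs^{-1/2}p_{4s}$. Thus $K_a$ is compact by the Arzel\`a--Ascoli theorem, and so is $K$.

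Let $r$ be the spectral radius of $K$. The series~\eqref{E:second} converges whenever $\beta^2r<1$, so $\beta>\beta_2$ implies $\beta^2r>1$. By the Krein--Rutman theorem \cite[Theorem~19.2]{De}, a compact positive operator on $C_b(\R^d)$ with spectral radius $r>0$ has a nonzero eigenfunction $\psi_0\ge0$ with eigenvalue $r$. We may symmetrize $\psi_0$. It is strictly positive because $\psi_0=r^{-1}K\psi_0$.

Set $\psi\coloneqq\psi_0-\eta$ and $\phi\coloneqq K\psi$, where $\eta>0$. Then
\[
\beta^2\phi-\psi=(\beta^2r-1)\psi_0+\eta(1-\beta^2g).
\]
Outside a compact set we have $\beta^2g\le\frac12$, and on that set $\psi_0$ is bounded away from zero. For small $\eta$ there is therefore $b>0$ such that
\begin{equation}\label{E:super}
\beta^2\phi-\psi\ge b\qquad\text{on }\R^d.
\end{equation}
The function $\phi$ is even, continuous, and vanishes at infinity. It satisfies $\Delta\phi=-\psi\Gamma$ in the sense of distributions.

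\step{Step 4: Proof of \textnormal{(d)}$\Rightarrow$\textnormal{(a)}.}
Apply Lemma~\ref{L:Ito} to $p_a*\phi$ and let $a\downarrow0$. The Laplacian term equals $-\int(p_a*\chi_t)\psi\,\ud\Gamma$. For almost every $t$, we have $p_a*\chi_t\to\chi_t$ pointwise, and $\int p_a*\chi_t\,\ud\Gamma\uparrow I_t$ by~\eqref{E:Parseval}. By Scheff\'e's lemma, this term converges to $-\int\chi_t\psi\,\ud\Gamma$, and it is dominated by $\|\psi\|_\infty I_t$. The other terms converge because $p_a*\phi\to\phi$ uniformly. Using~\eqref{E:super}, $\Gamma\ge0$ and $|\Phi_s|\le\|\phi*\rho_s\|_\infty$, we obtain
\begin{equation}\label{E:loc}
2\|\phi\|_\infty\ge\Phi_t-\Phi_0\ge\int_0^t\big(b-7\beta^2\|\phi*\rho_s\|_\infty\big)I_s\,\ud s+N_t,
\end{equation}
where $\langle N\rangle_t\le16\beta^2\|\phi\|_\infty^2\int_0^tI_s\,\ud s$.

Under~(d), the largest $\rho_s$-mass of a ball of any fixed radius tends to zero. Hence $\|\phi*\rho_s\|_\infty\to0$ almost surely. On the event $\{\int_0^\infty I_s\,\ud s=\infty\}$, the law of large numbers for martingales gives $N_t=o(\int_0^tI_s\,\ud s)$, so the right-hand side of~\eqref{E:loc} diverges. This event is therefore null, and~\eqref{E:WD} gives~(a).
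\end{proof}

\subsection{Beyond weak disorder}
The condition $\Upsilon(0)<\infty$ is not needed for diffusivity.

\begin{theorem}\label{T:cov}
Assume Dalang's condition~\eqref{E:Dalang}.
\begin{enumerate}
\item If the invariance principle holds in probability for some $\beta>0$, then $\widehat f(0<|\xi|\le r)=o(r^2)$ as $r\downarrow0$.
\item Let $d\ge3$. Suppose that $\Gamma$ has a density with $f(x)\le A|x|^{-2}$ for all $x\neq0$, and $|x|^2f(x)\to0$ as $|x|\to\infty$. There is $c_d>0$ such that the invariance principle holds in probability whenever $\beta^2A\le c_d$. For these $\beta$, it holds almost surely if $|x|^2f(x)=O(1/\log|x|)$ at infinity.
\item Suppose that $\Gamma$ has a radial density that is nonincreasing in $|x|$ and vanishes at infinity. Then the invariance principle holds in probability for some $\beta>0$ if and only if $d\ge3$ and $|x|^2f(x)\to0$ as $|x|\to\infty$.
\end{enumerate}
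\end{theorem}

\begin{proof}
\step{Step 1: Proof of \textnormal{(i)}.}
Suppose that the conclusion fails. Summing over dyadic annuli, we find $c>0$ and $r_n\downarrow0$ such that $J_n\coloneqq\{r_n/2<|\xi|\le r_n\}$ satisfies $\mu(J_n)\ge cr_n^2$. Let $T_n\coloneqq r_n^{-2}$, and define an admissible $\varphi_n\in\mathcal H$ by
\[
\widehat\varphi_n(s,\xi)\coloneqq\frac{\1_{[0,T_n]}(s)\,\1_{J_n}(\xi)}{T_n\,\mu(J_n)},\qquad\text{so that}\quad\|\varphi_n\|^2_{\mathcal H}=\frac1{T_n\,\mu(J_n)}\le\frac1c .
\]
The corresponding functional in Lemma~\ref{L:shift} is
\[
\Lambda_{T_n}(X)=\int_0^1v_n(X_s^{T_n})\,\ud s,\qquad v_n(y)=\int\cos(\zeta\cdot y)\,\lambda_n(\ud\zeta),
\]
where $\lambda_n$ is a probability measure on $\{\frac12\le|\zeta|\le1\}$. Along a subsequence, $\lambda_n$ converges weakly to some $\lambda$. If $v$ is the cosine transform of $\lambda$, then $\sup_y|v_n(y)-v(y)|/(1+|y|)\to0$.

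Let $F(x)\coloneqq\int_0^1v(x_s)\,\ud s$. The densities of the laws of $W+\varphi_n$ are bounded in $L^2(\PP)$. Hence the convergence $\bE_{T_n}[F(X^{T_n})]\to\bE_0[F]$ in probability persists in the environments $W+\varphi_n$. On the other hand, Lemma~\ref{L:shift} and the invariance principle for $W$ show that the limit in these environments is $\bE_0[Fe^{\beta F}]/\bE_0[e^{\beta F}]$. The two limits agree only if $F$ is $\bP_0$-almost surely constant. Since $F$ is continuous and the zero path is in the support of $\bP_0$, this constant must be $F(0)=1$. But
\[
\bE_0[F]=\int_0^1\!\!\int e^{-s|\zeta|^2/2}\,\lambda(\ud\zeta)\,\ud s<1,
\]
which is a contradiction.

\step{Step 2: Two replicas stay apart.}
We turn to~(ii), and first work with the mollified noise $W^\ep$. Let $w(x)\coloneqq(\ep+|x|^2)^{-1}$. Since $d\ge3$, we have $f_\ep\le A\,p_{2\ep}*|\cdot|^{-2}\le C_dAw$. A direct computation gives
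\[
\Delta w^{1/4}=-\tfrac d2w^{5/4}+\tfrac54|x|^2w^{9/4}\le-\tfrac14w^{5/4}.
\]
Apply Lemma~\ref{L:Ito} to the mollified model with $\phi=w^{1/4}$. The last drift term in~\eqref{E:Ito} is nonpositive. By H\"older's inequality, $\int\chi^\ep_tw^{1/4}\int\chi^\ep_tw\le\int\chi^\ep_tw^{5/4}$. The drift is therefore at most
\[
\big(-\tfrac14+4\beta^2C_dA\big)\int\chi_t^\ep\,w^{5/4}\,\ud x .
\]
Take $c_d\coloneqq1/(32C_d)$. Since $\phi$ and $f_\ep$ are bounded, $N$ is a true martingale. Thus $y(t)\coloneqq\E[\Phi_t]$ satisfies
\[
y'(t)\le-\tfrac18\,\E\int\chi^\ep_t\,w^{5/4}\,\ud x\le-\tfrac18\,y(t)^5,
\]
where we used Jensen's inequality. It follows that $y(T)\le(2/T)^{1/4}$, and then that
\[
\int_T^{2T}\E\int\chi_t^\ep\,w^{5/4}\,\ud x\,\ud t\le8\,y(T)\le10\,T^{-1/4}.
\]
Let $\ep\downarrow0$. Proposition~\ref{P:M}(iii) and Fatou's lemma give
\begin{equation}\label{E:Theta}
\E[\Theta_T]\le10,\qquad\text{where}\quad\Theta_T\coloneqq T^{1/4}\int_T^{2T}\!\!\int_{\R^d}\chi_t(x)\,|x|^{-5/2}\,\ud x\,\ud t .
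\end{equation}

\step{Step 3: Proof of \textnormal{(ii)}.}
Let $\eta(R)\coloneqq\sup_{|x|\ge R}|x|^2f(x)$, so that $f(x)\le AR^{1/2}|x|^{-5/2}+\eta(R)|x|^{-2}$. Take $R=T^{1/4}$, and use H\"older's inequality for the measure $\chi_t(x)\,\ud x\,\ud t$, which has mass $T$ on $[T,2T]\times\R^d$. This yields
\begin{equation}\label{E:q}
q_T\coloneqq\int_T^{2T}I_t\,\ud t\le AT^{-1/8}\,\Theta_T+\eta(T^{1/4})\,\Theta_T^{4/5}.
\end{equation}
By~\eqref{E:Theta}, $\E[q_T]\to0$. By~\eqref{E:logZ} and Doob's inequality,
\[
\E[\omega(T)]\le2\beta\,\E[q_T]^{1/2}+\tfrac12\beta^2\,\E[q_T]\longrightarrow0,
\]
so Theorem~\ref{T:main}(ii) applies.

Suppose now that $\eta(R)=O(1/\log R)$. Then~\eqref{E:Theta} and~\eqref{E:q} give $\E[(q_{t_j}\wedge1)^{5/4}]=O(j^{-5/4})$. Stop $L_t-L_{t_j}$ when $\int_{t_j}^tI_s\,\ud s$ reaches $1$, and apply the Burkholder--Davis--Gundy inequality with exponent $5/2$. For every $\delta>0$, this gives
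\[
\PP\big(\omega(t_j)>\delta\big)\le C_{\beta,\delta}\,\E\big[(q_{t_j}\wedge1)^{5/4}\big].
\]
By the Borel--Cantelli lemma, $\omega(t_j)\to0$ almost surely. Since $\omega(T)\le2\omega(t_j)+\omega(t_{j+1})$ for $T\in[t_j,t_{j+1}]$, Theorem~\ref{T:main}(i) applies.

\step{Step 4: Proof of \textnormal{(iii)}.}
From $k(t)=\int p_tf\,\ud x$ and the monotonicity of $f$, there is $c>0$ such that
\begin{equation}\label{E:k-lower}
k(|x|^2)\ge cf(x)\quad\text{for }x\ne0,\qquad k(t)\ge ct^{-d/2}\quad\text{for }t\ge1 .
\end{equation}
Since $f$ vanishes at infinity, $\mu(\{0\})=\lim_{t\to\infty}k(t)=0$. If the invariance principle holds in probability, then~(i) gives $\mu(|\xi|\le r)=o(r^2)$. Hence
\[
k(t)=\int_0^\infty tr\,e^{-tr^2/2}\,\mu(|\xi|\le r)\,\ud r=o(1/t)\qquad(t\to\infty).
\]
By~\eqref{E:k-lower}, this forces $d\ge3$ and $|x|^2f(x)\to0$.

Conversely, assume these two conditions. For $t\le1$ we have $te^{-t|\xi|^2/2}\le C/(1+|\xi|^2)$, so $tk(t)\le C\Upsilon(1)$. By~\eqref{E:k-lower}, $|x|^2f(x)$ is bounded near the origin, and hence on all of $\R^d$. Thus~(ii) applies.
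\end{proof}

\begin{example}\label{Ex:log}
Let $d\ge3$ and
\[
f(x)\coloneqq\int_0^1\frac{e^{-r|x|^2}}{1+\log(1/r)}\,\ud r\ \sim\ \frac1{2|x|^2\log|x|}\qquad(|x|\to\infty).
\]
As a mixture of Gaussians, $f$ is bounded, nonnegative definite and radially decreasing. Moreover, $\Upsilon(0)$ is a constant multiple of $\int f(x)|x|^{2-d}\,\ud x=\infty$. By Theorem~\ref{T:weak}(i) and Lemma~\ref{L:shift}, $Z_T\to0$ almost surely for every $\beta>0$. By Theorem~\ref{T:cov}(ii), the invariance principle nevertheless holds almost surely for small $\beta$. In contrast, for the covariance $f(x)=(1+|x|^2)^{-1}$, Theorem~\ref{T:cov}(iii) shows that it fails for every $\beta>0$, even in probability.
\end{example}

\end{document}
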